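\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Rough isometries for Thompson's and Hilbert's metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51F30; Secondary 52A20, 53C60}
\keywords{Thompson's metric, Hilbert's metric, cones, rough isometries, horofunctions}

\begin{abstract}
We classify all finite-dimensional Thompson and Hilbert geometries, and all maps between them, up to an additive error in the distance. No regularity or symmetry is assumed. Rough isometries for Thompson's metric correspond to the bijections of extreme vectors and extreme functionals that preserve the duality pairing up to a bounded factor. Each of them splits into a part that roughly preserves the gauge and a part that roughly reverses it. Rough isometries for Hilbert's metric correspond to the bijections of extreme flags that roughly preserve tropical permanents. In particular, two polytopes have roughly isometric Hilbert geometries if, and only if, they are combinatorially equivalent or dual. We also show that Walsh's dichotomy for Hilbert's metric isometries survives a bounded error whenever the incidence graph of the cone has finite diameter, and that it fails in general.
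\end{abstract}
\maketitle

\section{Introduction}
How much of a cone can be recovered from Thompson's metric, or from Hilbert's metric? If distances are known exactly, the answer is complete. After work by de la Harpe \cite{dlH}, Lemmens and Walsh \cite{LW}, Bosch\'e \cite{Bo}, and Lemmens and Roelands \cite{LR}, Walsh \cite{W2} determined all isometries in finite dimensions. A Hilbert's metric isometry is induced by a map that preserves the gauge or reverses it, and a Thompson's metric isometry is a direct sum of two such maps. Gauge-preserving bijections are linear, and gauge-reversing ones occur only on symmetric cones.

Much less is known if distances are only given approximately. A Hilbert geometry embeds quasi-isometrically in a finite-dimensional normed space precisely when it is polyhedral \cite{CV}, and the same is true of Thompson's metric \cite{LR}. Quasi-isometries forget a great deal, however: all polytopal Hilbert geometries of a given dimension are bi-Lipschitz equivalent \cite{Be,Ve}. In this paper we treat \emph{rough isometries}, which change distances by at most an additive constant. For Gromov hyperbolic spaces these can be studied through the boundary at infinity \cite{BS}, but a general Hilbert geometry is not hyperbolic. Nor is there any derivative from which to extract a linear map. We nevertheless obtain a classification for all finite-dimensional cones and for both metrics.

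In Section 4 we show that the Thompson geometry of a cone $C$, up to rough isometry, carries exactly the same information as the table of numbers $\varphi(v)$, up to a bounded factor. Here $v$ and $\varphi$ range over the extreme vectors of $C$ and of its dual $C^*$. It follows that every rough isometry splits as in Walsh's theorem, and that it remembers the face lattice of each summand up to duality. Unlike in the exact case, order reversal is possible on every cone, provided the target is allowed to be the dual cone.

Hilbert's metric remembers strictly less. In Section 5 we prove that a complete invariant is formed by the tropical permanents of the matrices $(\varphi_i(v_j))$ with $\varphi_i(v_i)=0$. In Section 6 we deduce that rough isometries preserve or reverse the gauge for a large class of cones, which includes the polyhedral cones of dimension at least three. This gives the classification of polytopes. It should be compared with the theorem of Flamm and Parreau \cite{FP} that the asymptotic cone of a polytopal Hilbert geometry is determined by the flag complex. We then exhibit two plane domains whose Hilbert geometries are roughly isometric although their Thompson geometries are not. The reason is that Hilbert's metric allows duality to be applied at one boundary point and not at another. Finally, in Section 7 we show that only simplicial cones give geometries roughly isometric to normed spaces. This strengthens theorems in \cite{FK} and \cite{LR}.

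The idea of recognising extreme rays as distinguished horofunctions comes from \cite{LW,W2}, where singleton parts of the set of Busemann points are used. We replace these by the horofunctions that are minimal modulo bounded functions, and prove what is needed about them directly. Our results concern additive errors only. We do not obtain a classification up to general quasi-isometry.

\section{Gauges and rough isometries}
Throughout, $C$ and $D$ are closed pointed convex cones with nonempty interiors $C^\circ$ and $D^\circ$, in real vector spaces of finite dimensions $n$ and $m$. We fix $u\in C^\circ$. Write $x\leq y$ if $y-x\in C$, and $x\lesssim y$ if $x\leq\beta y$ for some $\beta>0$. Let $E(C)$ be the set of nonzero vectors on the extreme rays of $C$. Every element of $C$ is a sum of at most $n$ elements of $E(C)$. For $x\in C$ and $y\in C^\circ$ the \emph{gauge} is
\[
M(x/y)=\inf\{\beta>0\colon x\leq\beta y\}=\max_{\varphi\in E(C^*)}\frac{\varphi(x)}{\varphi(y)},
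\]
and we put $F(x,y)=\log M(x/y)$. \emph{Thompson's metric} and \emph{Hilbert's metric} on $C^\circ$ are
\[
d_C(x,y)=\max\{F(x,y),F(y,x)\}\quad\text{and}\quad\delta_C(x,y)=F(x,y)+F(y,x),
\]
see \cite{LN}. We regard $\delta_C$ as a pseudo-metric on $C^\circ$, and assume $n,m\geq2$ whenever it is used. The two geometries of a convex body are those of the cone over it.

\begin{definition}
A map $f\colon X\to Y$ between pseudo-metric spaces is a \emph{rough isometry} if there is $c\geq0$ such that $|d_Y(fx,fx')-d_X(x,x')|\leq c$ for all $x,x'\in X$, and every point of $Y$ lies within $c$ of $f(X)$. A map $f\colon C^\circ\to D^\circ$ \emph{roughly preserves the gauge} if $F(fx,fy)-F(x,y)$ is bounded. It \emph{roughly reverses the gauge} if $F(fx,fy)-F(y,x)$ is bounded.
\end{definition}

For $v\in C$ and $\varphi\in C^*$ define functions on $C^\circ$ by
\[
r_v(x)=\log M(v/x)\quad\text{and}\quad l_\varphi(x)=\log\varphi(x),
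\]
where $\log0=-\infty$. If $v$ and $\varphi$ are nonzero, then $r_v$ and $l_\varphi$ are $1$-Lipschitz for $d_C$, and their sum is $1$-Lipschitz for $\delta_C$. We have
\begin{equation}\label{dist}
d_C(x,y)=\sup_{\varphi\in E(C^*)}|l_\varphi(x)-l_\varphi(y)|.
\end{equation}
Since $v\leq M(v/x)x$ and $M(v/(v+\epsilon u))\leq1$ for $\epsilon>0$, we also have
\begin{equation}\label{pair}
\inf_{x\in C^\circ}\big(r_v(x)+l_\varphi(x)\big)=\log\varphi(v).
\end{equation}

Our substitute for a lattice structure is the classical maximal determinant argument. A similar use of John's ellipsoid appears in \cite{Ha}.

\begin{lemma}\label{sup}
If $S\subseteq C$ is compact and nonempty, then there is a sum $x$ of at most $n$ elements of $S$ such that $v\leq x$ for all $v\in S$.
\end{lemma}
\begin{proof}
Among the bases of $\operatorname{span}S$ contained in $S$, take one, $v_1,\dots,v_k$, whose determinant has the largest modulus. By Cramer's rule each $v\in S$ equals $\sum a_iv_i$ with $|a_i|\leq1$. Hence $v\leq\sum v_i$.
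\end{proof}

Call $(y,\varphi)\in C^\circ\times(C^*)^\circ$ a \emph{dual pair} if $\varphi(y)=1$ and
\begin{equation}\label{dual1}
\varphi(x)\leq M(x/y)\leq n\varphi(x)\quad\text{for all }x\in C.
\end{equation}
As $M(\psi/\varphi)=\sup_{x\in C\setminus\{0\}}\psi(x)/\varphi(x)$, a dual pair also satisfies
\begin{equation}\label{dual2}
\psi(y)\leq M(\psi/\varphi)\leq n\psi(y)\quad\text{for all }\psi\in C^*.
\end{equation}
So the notion is symmetric in $C$ and $C^*$. Applying Lemma \ref{sup} to $\{\psi\in C^*\colon\psi(y)=1\}$ and normalising, we see that every $y\in C^\circ$ has a partner $y^*$. By symmetry every $\varphi\in(C^*)^\circ$ has one too. This is a coarse form of Vinberg's $*$-map \cite{Vi}.

If $(y,\varphi)$ and $(z,\psi)$ are dual pairs, then $M(z/y)$ and $M(\varphi/\psi)$ both lie between $\varphi(z)$ and $n\varphi(z)$. Thus any choice of partners gives a map $C^\circ\to(C^*)^\circ$ that roughly reverses the gauge. Two partners of the same point are within Thompson distance $\log n$ of each other, so this map is a rough isometry for both metrics. We call it a \emph{duality map}.

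\section{Minimal horofunctions}
Let $(X,d)$ be a separable pseudo-metric space. Denote by $\HH(X)$ the set of real-valued pointwise limits of sequences $d(\cdot,y_k)-t_k$, where $y_k\in X$ and $t_k\in\mathbb R$. Every such sequence that is bounded at one point has a convergent subsequence. For functions $g,h$ write $g\preceq h$ if $g-h$ is bounded above, and $g\approx h$ if $g-h$ is bounded. We call $h\in\HH(X)$ \emph{minimal} if $g\in\HH(X)$ and $g\preceq h$ imply $g\approx h$.

\begin{lemma}\label{transfer}
Let $f\colon X\to Y$ be a rough isometry with constant $c$. For each $h\in\HH(X)$ there is $h'\in\HH(Y)$ with $|h'\circ f-h|\leq2c$, and for each $h'$ there is such an $h$. This induces an order isomorphism between $\HH(X)/{\approx}$ and $\HH(Y)/{\approx}$.
\end{lemma}
\begin{proof}
Given either of the sequences $(y_k)$ in $X$ and $(z_k)$ in $Y$, choose the other so that $d(fy_k,z_k)\leq c$. Then $|d(fx,z_k)-d(x,y_k)|\leq2c$, and we pass to a subsequence. For $1$-Lipschitz functions $g',h'$ on $Y$, the relations $g'\preceq h'$ and $g'\circ f\preceq h'\circ f$ are equivalent, because $f(X)$ is $c$-dense.
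\end{proof}

Put $\EE(C)=E(C)\sqcup E(C^*)$. For $p\in\EE(C)$ let $h_p=r_p$ if $p\in E(C)$, and $h_p=l_p$ if $p\in E(C^*)$.

\begin{proposition}\label{minT}
Every minimal $h\in\HH(C^\circ,d_C)$ satisfies $0\leq h-h_p\leq\log n$ for some $p\in\EE(C)$, and every $p$ occurs in this way. Moreover, $h_p\approx h_q$ if and only if $q$ is a positive multiple of $p$.
\end{proposition}
\begin{proof}
Let $h=\lim(d_C(\cdot,y_k)-t_k)$, and put $v_k=e^{-t_k}y_k$ and $\varphi_k=e^{-t_k}y_k^*$. By \eqref{dual1}, $d_C(\cdot,y_k)-t_k$ exceeds $\max\{r_{v_k},l_{\varphi_k}\}$ by an amount in $[0,\log n]$. Evaluation at $u$ shows that $(v_k,\varphi_k)$ is bounded and has a nonzero limit point $(v,\varphi)$. Thus
\begin{equation}\label{formT}
0\leq h-\max\{r_v,l_\varphi\}\leq\log n.
\end{equation}

All nonzero pairs $(v,0)$ and $(0,\varphi)$ occur in \eqref{formT}. For the first, $d_C(\cdot,e^k(v+u/k))-k$ converges to $r_v$. For the second, fix $\chi\in(C^*)^\circ$ and let $y_k$ be a partner of $\varphi+\chi/k$. If $t_k$ grows fast enough, then for each $x$ we eventually have $d_C(x,e^{-t_k}y_k)-t_k=F(x,y_k)$. Now use \eqref{dual1} and pass to a subsequence.

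Suppose that $\max\{r_w,l_\psi\}\leq\max\{r_v,l_\varphi\}+\log\beta$. Replace $x$ by $\lambda x$ and let $\lambda$ tend to $0$ and to $\infty$. This gives $M(w/x)\leq\beta M(v/x)$ and $\psi(x)\leq\beta\varphi(x)$ for all $x\in C^\circ$. Taking $x=v+\epsilon u$ with $\epsilon\to0$, we get $w\leq\beta v$, and clearly $\psi\leq\beta\varphi$. Conversely, $w\lesssim v$ and $\psi\lesssim\varphi$ imply $\max\{r_w,l_\psi\}\preceq\max\{r_v,l_\varphi\}$. So $h$ is minimal precisely when $(v,\varphi)$ spans an extreme ray of $C\times C^*$, and distinct rays give distinct classes.
\end{proof}

We turn to Hilbert's metric. A \emph{flag} of $C$ is a tensor $\xi=v\otimes\varphi$ with $v\in E(C)$, $\varphi\in E(C^*)$ and $\varphi(v)=0$. The set of flags is denoted by $\FF(C)$, and we put $h_\xi=r_v+l_\varphi$. As $n\geq2$, every extreme vector and every extreme functional occurs in a flag.

\begin{lemma}\label{hilb}
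Let $\HH=\HH(C^\circ,\delta_C)$.
\begin{enumerate}[(i)]
\item Each $h\in\HH$ satisfies either $h\approx\delta_C(\cdot,u)$, or
\begin{equation}\label{formH}
0\leq h-(r_v+l_\varphi)\leq\log n
\end{equation}
for some nonzero $v\in C$ and $\varphi\in C^*$ with $\varphi(v)=0$.
\item Every such pair $(v,\varphi)$ occurs in \eqref{formH}.
\item For two such pairs, $r_w+l_\psi\preceq r_v+l_\varphi$ if and only if $w\lesssim v$ and $\psi\lesssim\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h=\lim(\delta_C(\cdot,y_k)-t_k)$ with $M(y_k/u)=1$. If $(t_k)$ has a bounded subsequence, then so has $\delta_C(u,y_k)$, and $h\approx\delta_C(\cdot,u)$. Otherwise $t_k\to\infty$. Put $\varphi_k=e^{-t_k}y_k^*$. By \eqref{dual1}, $\varphi_k(u)$ is bounded away from $0$ and $\infty$, and any limit point $(v,\varphi)$ of $(y_k,\varphi_k)$ satisfies \eqref{formH}. As $\varphi_k(y_k)=e^{-t_k}$, we have $\varphi(v)=0$.

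(ii) Fix $\chi\in(C^*)^\circ$, and let $y_k$ be a partner of $\varphi_k=\varphi+\chi/k$. Choose $\epsilon_k>0$ with $\epsilon_ky_k\to0$, and put $z_k=v+\epsilon_ky_k$. Since $\varphi(z_k)=\epsilon_k\varphi(y_k)\leq\epsilon_k$ and $z_k\geq\epsilon_ky_k$, we find
\[
\varphi(x)\leq\epsilon_kM(x/z_k)\leq M(x/y_k)\leq n\varphi_k(x).
\]
Also $r_{z_k}\to r_v$. So a subsequence of $\delta_C(\cdot,z_k)+\log\epsilon_k$ has the required limit.

(iii) One direction is clear. Suppose that $M(w/x)\psi(x)\leq\beta M(v/x)\varphi(x)$ on $C^\circ$. Take $x=v+\epsilon y$ with $y\in C^\circ$. Then $M(v/x)\leq1$, $\varphi(x)=\epsilon\varphi(y)$ and $\psi(x)\geq\epsilon\psi(y)$, so $M(w/x)\leq\beta\varphi(y)/\psi(y)$. Letting $\epsilon\to0$ gives $w\leq(\beta\varphi(y)/\psi(y))v$. Hence $w\lesssim v$. As $w\neq0$, the ratio $\varphi(y)/\psi(y)$ is bounded away from $0$ on $C^\circ$, which means that $\psi\lesssim\varphi$.
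\end{proof}

\begin{proposition}\label{minH}
Proposition \ref{minT} holds for $\delta_C$, with $\FF(C)$ in place of $\EE(C)$.
\end{proposition}
\begin{proof}
The functions in \eqref{formH} are unbounded below by \eqref{pair}. So $\delta_C(\cdot,u)$ strictly dominates them and is not minimal. If $\varphi(v)=0$, and $w\leq v$ and $\psi\leq\varphi$ are extreme, then $w\otimes\psi$ is a flag. The statement now follows from Lemma \ref{hilb}.
\end{proof}

Let $\tau$ be a bijection $\EE(C)\to\EE(D)$ or $\FF(C)\to\FF(D)$ that is \emph{homogeneous}, that is, $\tau(\lambda p)=\lambda\tau(p)$ for $\lambda>0$. We say that $f\colon C^\circ\to D^\circ$ \emph{realises} $\tau$ if there is a constant $A$ such that
\begin{equation}\label{real}
|h_{\tau p}(fx)-h_p(x)|\leq A\quad\text{for all }p\text{ and }x.
\end{equation}

\begin{corollary}\label{induce}
Every rough isometry for Thompson's metric realises a homogeneous bijection $\EE(C)\to\EE(D)$. Every rough isometry for Hilbert's metric realises a homogeneous bijection $\FF(C)\to\FF(D)$.
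\end{corollary}
\begin{proof}
Choose one $p$ on each ray. Lemma \ref{transfer} and Proposition \ref{minT} or \ref{minH} provide an element $\tau p$ satisfying \eqref{real} with $A=2c+\log(nm)$, and show that the resulting map of rays is a bijection. Extend $\tau$ homogeneously, noting that $h_{\lambda p}=h_p+\log\lambda$.
\end{proof}

\section{Rough isometries for Thompson's metric}
For $v\in E(C)$ and $\varphi\in E(C^*)$ put $\langle v,\varphi\rangle=\langle\varphi,v\rangle=\varphi(v)$. Put $\langle p,q\rangle=0$ if $p$ and $q$ both lie in $E(C)$, or both lie in $E(C^*)$. From \eqref{pair}, and by rescaling $x$ in the remaining cases, we get
\begin{equation}\label{pairT}
\inf(h_p+h_q)=\log\langle p,q\rangle\quad\text{for all }p,q\in\EE(C).
\end{equation}

\begin{definition}
A \emph{slack equivalence} is a homogeneous bijection $\tau\colon\EE(C)\to\EE(D)$ for which there is $\kappa\geq1$ with
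\[
\kappa^{-1}\langle p,q\rangle\leq\langle\tau p,\tau q\rangle\leq\kappa\langle p,q\rangle\quad\text{for all }p,q\in\EE(C).
\]
It is \emph{direct} if $\tau(E(C))=E(D)$.
\end{definition}

In the next lemma, a family \emph{generates} a cone if its members are nonzero and the cone consists of their finite nonnegative combinations.

\begin{lemma}\label{build}
Suppose that $(v_i)_{i\in I}$, $(\varphi_j)_{j\in J}$, $(w_i)_{i\in I}$ and $(\psi_j)_{j\in J}$ generate $C$, $C^*$, $D$ and $D^*$, respectively, and that
\[
\kappa^{-1}\varphi_j(v_i)\leq\psi_j(w_i)\leq\kappa\varphi_j(v_i)\quad\text{for all }i,j.
\]
Then there is a map $g\colon C^\circ\to D^\circ$ that roughly preserves the gauge, is a rough isometry for both metrics, and satisfies
\[
|l_{\psi_j}\circ g-l_{\varphi_j}|\leq\log\kappa\quad\text{and}\quad|r_{w_i}\circ g-r_{v_i}|\leq2\log\kappa.
\]
\end{lemma}
\begin{proof}
For each $x\in C^\circ$ choose a representation $x=\sum a_iv_i$ with $a_i\geq0$, and set $g(x)=\sum a_iw_i$. Then $\kappa^{-1}\varphi_j(x)\leq\psi_j(gx)\leq\kappa\varphi_j(x)$ for all $j$. In particular, $g(x)\in D^\circ$. The gauge can be computed with any generating family of the dual cone. This gives the bound for $r_{w_i}$, and also $|F(gx,gy)-F(x,y)|\leq2\log\kappa$. Construct $g'\colon D^\circ\to C^\circ$ in the same way. Then $d_D(gg'y,y)\leq2\log\kappa$ for all $y$, so the image of $g$ is coarsely dense.
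\end{proof}

\begin{theorem}\label{thomp}
Let $C$ and $D$ be finite-dimensional closed cones with nonempty interior.
\begin{enumerate}[(i)]
\item Every rough isometry $f\colon(C^\circ,d_C)\to(D^\circ,d_D)$ realises a slack equivalence.
\item Every slack equivalence is realised by a rough isometry, which is unique up to bounded distance.
\item For $f$ as in (i) there are decompositions $C=C_1\oplus C_2$ and $D=D_1\oplus D_2$, and rough isometries $g_k\colon C_k^\circ\to D_k^\circ$, such that $f$ is at bounded distance from $g_1\oplus g_2$. The map $g_1$ roughly preserves the gauge, and $g_2$ roughly reverses it. Zero summands are allowed.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\tau$ be given by Corollary \ref{induce}. As $f(C^\circ)$ is $c$-dense, the infima of $h_p+h_q$ and $h_{\tau p}+h_{\tau q}$ are either both $-\infty$ or differ by at most $2A+2c$. So (i) follows from \eqref{pairT}. By \eqref{dist}, two maps realising the same $\tau$ are at bounded distance. To finish the proof it suffices to realise an arbitrary slack equivalence $\tau$ by a map of the form $g_1\oplus g_2$.

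Let $E_1$ consist of those $v\in E(C)$ with $\tau v\in E(D)$, and let $E_1^*$ consist of those $\varphi\in E(C^*)$ with $\tau\varphi\in E(D^*)$. Write $E_2$ and $E_2^*$ for their complements in $E(C)$ and $E(C^*)$. If $v\in E_1$ and $\varphi\in E_2^*$, then $\tau v$ and $\tau\varphi$ both lie in $E(D)$, and hence $\varphi(v)=0$. Likewise $E_1^*$ vanishes on $E_2$. A vector in $\operatorname{span}E_1\cap\operatorname{span}E_2$ is therefore annihilated by all of $E(C^*)$, and is zero.

It follows that $C=C_1\oplus C_2$, where $C_k$ is generated by $E_k$. Under the identification $C^*=C_1^*\oplus C_2^*$ we have $E_k^*=E(C_k^*)$. The same argument for $\tau^{-1}$ gives $D=D_1\oplus D_2$. By construction, $\tau$ restricts to direct slack equivalences from $C_1$ to $D_1$ and from $C_2$ to $D_2^*$.

Apply Lemma \ref{build} to both restrictions. Let $g_1$ be the first map obtained, and let $g_2$ be the second followed by a duality map $(D_2^*)^\circ\to D_2^\circ$. By \eqref{dual1} and \eqref{dual2}, a duality map interchanges the functions $r$ and $l$ up to a uniform error. Thus $g_k$ realises the restriction of $\tau$ to $\EE(C_k)$. Thompson's metric on a direct sum is the maximum of the metrics on the summands, and for $p\in\EE(C_k)$ the function $h_p$ depends only on the $k$th component. So $g_1\oplus g_2$ is a rough isometry realising $\tau$.
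\end{proof}

\begin{corollary}\label{faces}
A direct slack equivalence induces an isomorphism of face lattices. In particular, in Theorem \ref{thomp} the face lattices of $C_1$ and $C_2$ are isomorphic to those of $D_1$ and $D_2^*$.
\end{corollary}
\begin{proof}
A face is generated by its extreme vectors, and it has the form $\{x\in C\colon x\lesssim v_1+\dots+v_k\}$ with $v_i\in E(C)$. A vector $v\in E(C)$ belongs to this face if and only if there is $\beta>0$ with $\varphi(v)\leq\beta\sum_i\varphi(v_i)$ for all $\varphi\in E(C^*)$. A direct slack equivalence and its inverse preserve this condition.
\end{proof}

Rough isometry classes can be very large, as the next result shows.

\begin{corollary}
Let $\Omega$ and $\Omega'$ be convex bodies in $\mathbb R^k$, each of which is a Minkowski summand of a dilate of the other. Then their Thompson geometries are roughly isometric, and so are their Hilbert geometries.
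\end{corollary}
\begin{proof}
Take $\lambda\geq1$ such that $\Omega'$ is a summand of $\lambda\Omega$ and $\Omega$ is a summand of $\lambda\Omega'$. For $a\neq0$ put $s_a(x)=\max_{z\in\Omega}a\cdot z-a\cdot x$, and define $s'_a$ on $\Omega'$ in the same way. These affine functions generate the two dual cones.

Support functions are additive, so for each $x\in\Omega$ there is $y\in\Omega'$ with $s'_a(y)\leq\lambda s_a(x)$ for all $a$. Similarly, there is $x'\in\Omega$ with $s_a(x')\leq\lambda s'_a(y)$ for all $a$. Hence $(1,x')\leq\lambda^2(1,x)$ in the cone over $\Omega$. If $x$ is an extreme point, this forces $x'=x$, so $s_a(x)$ and $s'_a(y)$ agree up to a factor $\lambda$. By symmetry, every extreme point of $\Omega'$ also occurs in such a pair $(x,y)$. Apply Lemma \ref{build} with these pairs as the index set $I$.
\end{proof}

\section{Rough isometries for Hilbert's metric}
For flags $\xi_i=v_i\otimes\varphi_i$, not necessarily distinct, define the \emph{tropical permanent}
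\[
T(\xi_1,\dots,\xi_N)=\max_\sigma\prod_{i=1}^N\varphi_i(v_{\sigma(i)}),
\]
where $\sigma$ ranges over all permutations. This depends only on the tensors $\xi_i$.

\begin{definition}
A \emph{flag equivalence} is a homogeneous bijection $\tau\colon\FF(C)\to\FF(D)$ for which there is $\kappa\geq1$ with
\[
\kappa^{-N}T(\xi_1,\dots,\xi_N)\leq T(\tau\xi_1,\dots,\tau\xi_N)\leq\kappa^NT(\xi_1,\dots,\xi_N)
\]
for all $N\geq1$ and all $\xi_1,\dots,\xi_N\in\FF(C)$.
\end{definition}

The following two lemmas take the place of \eqref{pairT} and \eqref{dist}.

\begin{lemma}\label{perm}
With $T=T(\xi_1,\dots,\xi_N)$, we have
\[
\log T\leq\inf\sum_{i=1}^Nh_{\xi_i}\leq\log T+N\log n.
\]
\end{lemma}
\begin{proof}
For the lower bound, regroup the sum as $\sum_i(l_{\varphi_i}+r_{v_{\sigma(i)}})$ and use \eqref{pair}. For the upper bound, let $\eta>0$ and $s_{ij}=\max\{\varphi_i(v_j),\eta\}$. By linear programming duality for the assignment problem \cite[Chapter 17]{Sc}, applied to $(\log s_{ij})$, there are $\alpha_j,\beta_i>0$ with
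\[
s_{ij}\leq\beta_i\alpha_j\quad\text{and}\quad\prod_i\alpha_i\beta_i=\max_\sigma\prod_is_{i\sigma(i)}.
\]
Lemma \ref{sup}, applied to the vectors $v_j/\alpha_j$, gives $x\in C$ with $v_j\leq\alpha_jx$ and $\varphi_i(x)\leq n\beta_i$ for all $i,j$. Evaluate $\sum h_{\xi_i}$ at $x+\epsilon u$, let $\epsilon\to0$, and then let $\eta\to0$.
\end{proof}

\begin{lemma}\label{distH}
Let $x,y\in C^\circ$ and $B\geq0$. If $h_\xi(y)\leq h_\xi(x)+B$ for all $\xi\in\FF(C)$, then $\delta_C(x,y)\leq B+\log(n+1)$.
\end{lemma}
\begin{proof}
We may assume that $\delta=\delta_C(x,y)>0$. Put $\beta=M(y/x)$ and $z=\beta x-y$. Then $z$ is a nonzero boundary point of $C$, and $M(z/y)=e^\delta-1$. Choose $\varphi\in E(C^*)$ with $\varphi(z)=0$, so that $\varphi(y)=\beta\varphi(x)$. Write $z$ as a sum of at most $n$ extreme vectors. One of them, say $v$, has $M(v/y)\geq(e^\delta-1)/n$. Also $\varphi(v)=0$ and $M(v/x)\leq\beta$. For the flag $\xi=v\otimes\varphi$ we obtain $e^B\geq e^{h_\xi(y)-h_\xi(x)}\geq(e^\delta-1)/n$.
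\end{proof}

\begin{theorem}\label{hilbert}
Let $C$ and $D$ be finite-dimensional closed cones with nonempty interior, of dimension at least two. Every rough isometry $(C^\circ,\delta_C)\to(D^\circ,\delta_D)$ realises a flag equivalence. Conversely, every flag equivalence is realised by a rough isometry, which is unique up to bounded distance.
\end{theorem}
\begin{proof}
Let a rough isometry realise $\tau$ as in Corollary \ref{induce}. The infima of $\sum h_{\xi_i}$ and $\sum h_{\tau\xi_i}$ are either both $-\infty$ or differ by at most $N(A+c)$. So $\tau$ is a flag equivalence by Lemma \ref{perm}. Uniqueness follows from Lemma \ref{distH}.

Now let $\tau$ be any flag equivalence. Fix $x\in C^\circ$, and put $\FF_x=\{\xi\in\FF(C)\colon h_\xi(x)=0\}$. This set contains one flag from each ray. Let $\Sigma$ be a compact base of $D$. For $\xi\in\FF_x$ with $\tau\xi=w\otimes\psi$, consider the closed set
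\[
Z_\xi=\{y\in\Sigma\colon\psi(y)w\leq m\kappa y\}.
\]

We claim that any finitely many sets $Z_{\xi_1},\dots,Z_{\xi_N}$ have a common point. Write $\tau\xi_i=w_i\otimes\psi_i$ and $a_{ij}=\psi_i(w_j)/\kappa$. By Lemma \ref{perm}, all tropical permanents of flags in $\FF_x$ are at most $1$. Hence the product of the $a_{ij}$ around any cycle is at most $1$. As in Rockafellar's construction of potentials \cite[Theorem 24.8]{Ro}, let $\lambda_i$ be the largest product along a path starting at $i$, the empty product being $1$. Deleting a cycle does not decrease a product, so $1\leq\lambda_i<\infty$. Moreover, $a_{ij}\lambda_j\leq\lambda_i$. Lemma \ref{sup}, applied to the vectors $\lambda_jw_j$, gives a nonzero $y\in D$ with $\lambda_jw_j\leq y$ and $\psi_i(y)\leq m\kappa\lambda_i$ for all $i,j$. Thus $\psi_i(y)w_i\leq m\kappa y$ for all $i$, and rescaling $y$ proves the claim.

By compactness there is a point $y$ that lies in every $Z_\xi$. Suppose that $y\in\partial D$. Subtract from an interior point of $D$ the largest possible multiple of $y$. This leaves a point $z\in\partial D$ with $y+z\in D^\circ$. Choose $\psi\in E(D^*)$ with $\psi(z)=0$, and a nonzero $\chi\in D^*$ with $\chi(y)=0$. Then $\psi(y)>0$ and $\chi(z)>0$, so there is an extreme vector $w\leq z$ with $\chi(w)>0$. A multiple of the flag $w\otimes\psi$ belongs to $\tau(\FF_x)$. Hence $w\lesssim y$, which contradicts $\chi(y)=0$. We conclude that $y\in D^\circ$.

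Set $g(x)=y$. By homogeneity,
\[
h_{\tau\xi}(gx)\leq h_\xi(x)+\log(m\kappa)\quad\text{for all }\xi\in\FF(C).
\]
In the same way we obtain $g'\colon D^\circ\to C^\circ$ with $h_\xi(g'y)\leq h_{\tau\xi}(y)+\log(n\kappa)$. Lemma \ref{distH} shows that $g'g$ and $gg'$ are at bounded distance from the identity maps. As each $h_\xi$ is $1$-Lipschitz, it follows that
\[
h_{\tau\xi}(gx)\geq h_\xi(g'gx)-\log(n\kappa)\geq h_\xi(x)-B
\]
for a constant $B$. So $g$ realises $\tau$. Using Lemma \ref{distH} once more, we see that $\delta_D(gx,gx')-\delta_C(x,x')$ is bounded above and below. The image of $g$ is coarsely dense because $gg'$ is at bounded distance from the identity.
\end{proof}

\section{Incidence graphs and polytopes}
The \emph{incidence graph} $\Gamma(C)$ is the bipartite graph whose vertices are the extreme rays of $C$ and of $C^*$, and whose edges are the rays of flags. Two non-proportional flags are \emph{adjacent} if the corresponding edges share a vertex. Adjacency can be read off from the metric.

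\begin{lemma}\label{adj}
Non-proportional flags $\xi$ and $\eta$ are adjacent if and only if $\max\{h_\xi,h_\eta\}\approx h$ for some $h\in\HH(C^\circ,\delta_C)$ that is unbounded below.
\end{lemma}
\begin{proof}
Write $\xi=v\otimes\varphi$ and $\eta=w\otimes\psi$. If $v$ and $w$ are proportional, then $\max\{h_\xi,h_\eta\}\approx r_v+l_{\varphi+\psi}$. If $\varphi$ and $\psi$ are proportional, then it is equivalent to $r_{v+w}+l_\varphi$. In both cases Lemma \ref{hilb}(ii) and \eqref{pair} give $h$.

Conversely, suppose that $h$ exists. By Lemma \ref{hilb}, $h\approx r_z+l_\chi$ with $\chi(z)=0$, where $v,w\lesssim z$ and $\varphi,\psi\lesssim\chi$. Hence $\varphi(w)=0$ and $r_v+l_\psi\preceq\max\{h_\xi,h_\eta\}$. The latter says that $\min\{l_\psi-l_\varphi,\,r_v-r_w\}$ is bounded above.

Assume that the flags are not adjacent. As $\psi\not\lesssim\varphi$, we can choose $y\in C^\circ$ with $l_\psi(y)-l_\varphi(y)$ as large as we please. This difference has the same value at $w+\epsilon y$. As $v\not\lesssim w$, the value of $r_v-r_w$ at $w+\epsilon y$ tends to infinity when $\epsilon\to0$. This is a contradiction.
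\end{proof}

\begin{theorem}\label{dich}
Suppose that $\Gamma(C)$ is connected and has finite diameter. Then every rough isometry $f\colon(C^\circ,\delta_C)\to(D^\circ,\delta_D)$ is at bounded Hilbert distance from a rough isometry for Thompson's metric that roughly preserves, or roughly reverses, the gauge.
\end{theorem}
\begin{proof}
Let $f$ realise $\tau$ with constant $A$. By Lemmas \ref{transfer} and \ref{adj}, $\tau$ and $\tau^{-1}$ preserve adjacency. We argue as in Whitney's theorem on line graphs \cite{Wh}. An adjacent pair has one of two types, according as it shares an extreme ray of the cone or of its dual. Two flags adjacent to $\xi$ form pairs of the same type with $\xi$ if and only if they are proportional or adjacent. So $\tau$ either preserves the type of every pair containing $\xi$, or changes the type of every such pair. By connectedness, the same alternative holds at all $\xi$. After composing $f$ with a duality map if necessary, we may assume that types are preserved.

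For $\xi=v\otimes\varphi$ and $\tau\xi=w\otimes\psi$, put
\[
G_\xi=r_w\circ f-r_v\quad\text{and}\quad G'_\xi=l_\psi\circ f-l_\varphi.
\]
Then $|G_\xi+G'_\xi|\leq A$. Write $\osc G=\sup G-\inf G$. If $\xi$ and $\eta$ are adjacent, then one of $G_\xi-G_\eta$ and $G'_\xi-G'_\eta$ is constant, so $\osc(G_\xi-G_\eta)\leq4A$. Fix a flag $\xi_0$. As the diameter is finite, there is $B$ with $\osc(G'_\xi+G_{\xi_0})\leq B$ for all $\xi$.

Define $g(x)=e^{G_{\xi_0}(x)}f(x)$. Then $\osc(l_\psi\circ g-l_\varphi)\leq B$ for every flag. All extreme functionals of $C$ and of $D$ occur in flags, and therefore $|F(gx,gy)-F(x,y)|\leq B$. In particular, $d_D(g(\lambda x),\lambda g(x))\leq B$ for all $\lambda>0$. As the image of $g$ is coarsely dense for $\delta_D$, it is also coarsely dense for $d_D$.
\end{proof}

The hypothesis holds for polyhedral cones with $n\geq3$, since the vertex--facet incidence graph of a polytope of dimension at least two is connected. It also holds for the positive semi-definite matrices of size at least three, since any two vectors then have a common nonzero orthogonal vector.

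\begin{corollary}
Let $P$ be a polytope of dimension at least two, and let $\Omega$ be a convex body of positive dimension. Their Hilbert geometries are roughly isometric if and only if $\Omega$ is a polytope that is combinatorially equivalent to $P$ or to the polar of $P$.
\end{corollary}
\begin{proof}
Let $C$ and $D$ be the cones over $P$ and $\Omega$. Given a rough isometry, Theorem \ref{dich} yields a roughly gauge-preserving rough isometry from $C^\circ$ to $D^\circ$ or to $(D^*)^\circ$. The slack equivalence that it realises is direct, as one sees by evaluating \eqref{real} along a ray $\{\lambda u\colon\lambda>0\}$. Now apply Corollary \ref{faces}.

Conversely, a combinatorial equivalence matches the zero entries of the two finite matrices $(\varphi_j(v_i))$. So the hypothesis of Lemma \ref{build} holds for some $\kappa$. In the polar case we compose with a duality map.
\end{proof}

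The hypothesis in Theorem \ref{dich} cannot be dropped. The situation resembles that of matrices with equal principal minors, which are diagonally similar up to transposition only under an irreducibility condition \cite{Lo}.

\begin{theorem}\label{example}
There are two plane convex bodies whose Hilbert geometries are roughly isometric, but whose Thompson geometries are not.
\end{theorem}
\begin{proof}
Let $\Omega_1$ be bounded by two $C^2$ arcs of strictly positive curvature that meet at two corners. Let $\Omega_2$ be bounded by two such arcs and a line segment. Here the arcs meet at one corner, and at their other ends they are tangent to the segment.

The cone over $\Omega_1$ is indecomposable and has no two-dimensional face. The cone over $\Omega_2$ and its dual both have one. By Corollary \ref{faces}, the Thompson geometries are not roughly isometric.

In both bodies, a ray of flags is a point of one of the two closed arcs together with the tangent line to that arc. Normalise $v=(1,\text{point})$, and let $\varphi$ be the Euclidean distance to the line. Parametrise the normalised flags of both bodies by $Z=\{1,2\}\times[0,1]$, proportionally to arc length, with the parameter $0$ at a corner. We show that the identity map of $Z$ extends to a flag equivalence.

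Let $S_k(a,b)=\varphi_a(v_b)$ for $\Omega_k$. This continuous function on $Z\times Z$ vanishes only if $a=b$, or if $a$ and $b$ both have parameter $0$, or both have parameter $1$. Write $\asymp$ for equality up to a bounded factor. On a single arc, $S_k((i,s),(i,t))\asymp|s-t|^2$. Now let $a$ and $b$ lie on different arcs, at small distances $s$ and $t$ from corresponding ends. We claim that
\[
S_k(a,b)\asymp s^2+t\ \text{ at a corner},\qquad S_2(a,b)\asymp s+t^2\ \text{ at the segment}.
\]
Indeed, $\varphi_a\asymp s^2$ at the end of the arc containing $a$. Beyond a corner, $\varphi_a$ grows at a rate $\asymp1$. Along the segment it grows at a rate $\asymp s$, and at distance $t'$ beyond the segment it grows at a rate $\asymp s+t'$. Integration gives the claim.

Choose disjoint open neighbourhoods $U_0$ and $U_1$ of $\{1,2\}\times\{0\}$ and $\{1,2\}\times\{1\}$. Take them so small that, for each $k$, all values of $S_k$ on $U_0^2\cup U_1^2$ are less than all its values on $(U_0\times U_1)\cup(U_1\times U_0)$. By the estimates above and compactness,
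\[
S_2(a,b)\asymp S_1(a,b)\ \text{ outside }U_1^2,\qquad S_2(a,b)\asymp S_1(b,a)\ \text{ outside }U_0^2.
\]

Let $a_1,\dots,a_N\in Z$, and let $T_1$ and $T_2$ be their tropical permanents for the two bodies. Suppose that $T_1>0$ is attained at $\sigma$. The pairs $(a_i,a_{\sigma(i)})$ cannot meet both $U_0^2$ and $U_1^2$, since exchanging the second entries of two such pairs would increase the product. If they avoid $U_1^2$, use $\sigma$ to estimate $T_2$. If they avoid $U_0^2$, use $\sigma^{-1}$. In both cases $T_2\geq\kappa^{-N}T_1$, with $\kappa$ independent of $N$ and of the $a_i$. The same argument gives $T_1\geq\kappa^{-N}T_2$. Theorem \ref{hilbert} completes the proof.
\end{proof}

\section{Rough isometries onto normed spaces}
For exact isometries, the following result is due to Foertsch and Karlsson \cite{FK} for Hilbert's metric, and to Lemmens and Roelands \cite{LR} for Thompson's metric.

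\begin{theorem}
The space $(C^\circ,d_C)$ is roughly isometric to a finite-dimensional normed space if and only if $C$ is simplicial. The same holds for $(C^\circ,\delta_C)$.
\end{theorem}
\begin{proof}
For a simplicial cone, the coordinatewise logarithm induces an isometry onto a normed space, for both metrics \cite[Section 2.2]{LN}. Conversely, let $f$ be a rough isometry from $C^\circ$ to a finite-dimensional normed space $Y$. If $\ell$ is the supporting functional at a smooth point $e$ of the unit sphere, then $\|\cdot\pm te\|-t\to\pm\ell$ as $t\to\infty$. So $\pm\ell\in\HH(Y)$. These functions are minimal, because all elements of $\HH(Y)$ are convex. By Section 3 there are $p$ and $q$ with
\[
|h_p-\ell\circ f|\leq A\quad\text{and}\quad|h_q+\ell\circ f|\leq A,
\]
where $A$ does not depend on $\ell$. In particular, $h_p+h_q$ is bounded.

Call $(w,\varphi)\in E(C)\times E(C^*)$ \emph{special} if $r_w+l_\varphi$ is bounded. For Thompson's metric, $p$ and $q$ form a special pair, in some order. For Hilbert's metric, write $p=v\otimes\varphi$ and $q=w\otimes\psi$. Lemma \ref{perm} gives $\varphi(w)\psi(v)>0$. So $r_w+l_\varphi$ and $r_v+l_\psi$ are bounded below by \eqref{pair}, and hence both are bounded. Thus $(w,\varphi)$ and $(v,\psi)$ are special.

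If $(w,\varphi)$ is special, then $\varphi(w)>0$, and there is $\beta$ with $\varphi(x)w\leq\beta x$ for all $x\in C$. Hence $\varphi$ vanishes on every extreme ray except that of $w$. The rays of the vectors $w$ in special pairs are therefore linearly independent, and up to scaling there are at most $n$ special pairs.

Suppose that some $z\in E(C)$ lies on none of these rays. For each special pair, $l_\varphi$ is constant and $r_w$ is bounded along the half-line $u+tz$, $t\geq0$. It follows that $\ell(f(u+tz)-f(u))$ is bounded uniformly in $t$ and $\ell$. Smooth points are dense in the unit sphere, so the functionals $\ell$ are norming, and $f(u+tz)$ stays bounded. This is impossible, as the half-line is unbounded in both metrics. So all extreme rays of $C$ are linearly independent, and $C$ is simplicial.
\end{proof}

Two questions remain open. It is natural to ask whether the splitting in Theorem \ref{thomp} persists for quasi-isometries whose multiplicative constant is close to $1$. One would also like to know how much of the classification holds in infinite dimensions, where Lemma \ref{sup} is not available.

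\end{document}
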